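\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
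\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{Infinitesimal Newton--Okounkov bodies beyond box products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute generic infinitesimal Newton--Okounkov bodies on fiber products of families of curves. On products of curves this covers, in every dimension, polarizations that are not box products. We also show that on a product of four or more curves the body of an ample line bundle need not be a polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a big line bundle on an $n$-dimensional complex projective variety $X$, and let $x$ be a smooth point. A complete linear flag in the exceptional divisor over $x$ defines a valuation $(\nu_1,\ldots,\nu_n)$. By \cite{LM09,KK12} it gives a convex body of volume $\vol(L)/n!$, the \emph{infinitesimal Newton--Okounkov body (iNObody)}. All very general flags give the same body, the \emph{generic iNObody} $\Delta_x(L)$. It determines the infinitesimal successive minima of $L$ at $x$ when $L$ is ample, and in particular the Seshadri constant \cite{FL25a}. We always write iNObodies in the unimodular coordinates
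\[
a_1=\nu_1-\nu_2-\ldots-\nu_n,\qquad (a_2,\ldots,a_n)=(\nu_n,\ldots,\nu_2).
\]
Up to order, these are the straightened coordinates of \cite{FL25a}.

Fulger and Lozovanu \cite[Theorem 1.1]{FL26} proved that a box product of degree one line bundles on a product of $n$ curves has $\Delta_x(L)=\conv\{0,n\be_1,(n-1)\be_2,\ldots,\be_n\}$. Lu \cite{Lu26} extended this to box products of arbitrary degrees, where the body is a Minkowski sum of such simplices. Box products on $C\times\PP^2$ and on the product of a curve with a Jacobian surface are treated in \cite{FL25b}, as are some other classes on the square of a genus two curve. Problem 6.2 of \cite{FL26} asks about divisors on $C^n$ that are not box products. We compute the body for large families of these, in every dimension, by extending the theorem to curves that vary over a base.

The answer uses two piecewise linear operations. Fix $c\in\RR^k$ with $c_1\leq\ldots\leq c_k$. For $\alpha\in\RR^k_+$, let $\lambda_1\leq\ldots\leq\lambda_k$ be the numbers $\alpha_i+c_i$ in increasing order, put $\lambda_0=c_1$, and define $T_c(\alpha)\in\RR^k_+$ by
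\begin{equation}\label{eq:T}
T_c(\alpha)_j=\int_{\lambda_{j-1}}^{\lambda_j}n_j(\tau)\,d\tau,\qquad n_j(\tau)=\#\{i\geq j\mid c_i\leq\tau\}.
\end{equation}
Adding a constant to all the $c_i$ does not change $T_c$. Next, the \emph{shaking} $\sh_jK$ of a convex body $K\subset\RR^n_+$ slides each chord parallel to $\be_j-\be_{j+1}$ along its line, until the minimum of $a_{j+1}$ on the chord is zero. For $P\subset\RR^n_+$ and $k=n-1$ put
\[
\Sh_c(P)=\sh_1\sh_2\cdots\sh_{n-1}\bigl((T_c\times{\rm id}_{\RR})(P)\bigr).
\]

Consider surjective morphisms with connected fibers $S_i\to B$, for $1\leq i\leq n-1$, from smooth projective surfaces to a smooth curve. Let $M_i$ be a big and nef $\QQ$-divisor on $S_i$, of degree $d_i$ on the fibers. Set
\begin{equation}\label{eq:setup}
X=S_1\times_B\ldots\times_BS_{n-1},\qquad L=\sum\nolimits_i\pr_i^*M_i,\qquad x=(p_1,\ldots,p_{n-1})\in X,
\end{equation}
where each $p_i$ lies on a smooth fiber. The \emph{fiber polygon} $P_i\subset\RR^2_+$ is the iNObody of $M_i$ at $p_i$ for the flag given by the tangent line to that fiber.

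\begin{theorem}\label{thm:main}
In the setting \eqref{eq:setup}, order the factors so that $d_1\geq\ldots\geq d_{n-1}$. Assume that for one concave function $\phi$ and some constants $b_i$,
\[
P_i=\{(a_1,a_2)\mid 0\leq a_1\leq d_i,\ 0\leq a_2\leq b_i+\phi(d_i-a_1)\}\qquad\text{for all }i.
\]
Then $\Delta_x(L)$ is the polytope $\Sh_c(P)$, where $c=(-d_1,\ldots,-d_{n-1})$ and
\[
P=\Bigl\{\alpha\in\RR^n_+\ \Big|\ \alpha_i\leq d_i\text{ for }i<n,\quad \alpha_n\leq\sum\nolimits_{i<n}\bigl(b_i+\phi(d_i-\alpha_i)\bigr)\Bigr\}.
\]
\end{theorem}

Box products of all degrees are the case of trivial families with $\phi=0$. Already for trivial families the theorem gives much more. Write $h_i$ for the class of a fiber of the $i$-th projection of a product of curves, and put $\iota_i(a_1,a_2)=a_1\be_i+a_2\be_n$.

\begin{theorem}\label{thm:curves}
Let $C,B$ be smooth projective curves and $M$ a $\QQ$-divisor on $C\times B$. On $X=C^{n-1}\times B$ let
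\[
L\equiv\sum\nolimits_{i=1}^nd_ih_i+\sum\nolimits_{i=1}^{n-1}\pr_{in}^*M,
\]
with rational $d_1\geq\ldots\geq d_{n-1}\geq0$ and $d_n\geq0$. Put $c=(-d_1,\ldots,-d_{n-1})$. Then
\[
\Delta_x(L)=\Sh_c\Bigl(\prod\nolimits_{i=1}^n[0,d_i]+\sum\nolimits_{i=1}^{n-1}\iota_i(K)\Bigr)
\]
in each of the following cases.
\begin{enumerate}
\item $B=C$ has genus $g\geq2$, and $M=e\theta$, where $e>0$ and $\theta$ is the pullback of the theta class by the difference map $C\times C\to{\rm Jac}(C)$. The point $x$ is any point whose last coordinate differs from all the others, and
\[
K=e\cdot\conv\{(0,0),\ (g,0),\ (g-1,g-1),\ (0,g)\}.
\]
\item $M=M'+s(h_1+h_2)$, where $M'$ is any nef class with $M'\cdot h_1=M'\cdot h_2=s>0$. The point $x$ is very general, and $K$ is the fiber polygon of $M$ at a very general point.
\end{enumerate}
\end{theorem}

Every rational class on $C\times B$ has the form in (2) after adding a box product.

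As in \cite{FL26}, we produce enough valuation vectors and conclude by comparing volumes. We use the lemma on squarefree forms from that paper, and like \cite{Lu26} we apply it to nested sets of variables. We do not need to guess vertices. Instead we carry whole spaces of tangent cones down the flag, and show that each step down shakes the body once. The same method applies in two other settings.

Call a convex body $P\subset\RR^n_+$ \emph{$c$-symmetric}, for $c\in\RR^k$ as above and $k\leq n$, if
\[
P=\{\alpha\in\RR^n_+\mid\alpha+(c,0)\in Q\}
\]
for a convex set $Q$ invariant under permutations of the first $k$ coordinates.

\begin{theorem}\label{thm:other}\leavevmode
\begin{enumerate}
\item Let $L$ be a big line bundle on a smooth projective toric variety, and let $P\subset\RR^n_+$ be its polytope in the coordinates at a torus-fixed point $x$. If $P$ is $c$-symmetric with $c\in\RR^{n-1}$, then $\Delta_x(L)=\Sh_c(P)$. If $P$ is $c$-symmetric with $c\in\RR^n$, then $\Delta_x(L)=T_c(P)$.
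\item Let $M$ be big and nef on a smooth projective surface $S$, and let $A$ have degree $d>0$ on a smooth projective curve $C$. At every point $(p,p')\in S\times C$,
\[
\Delta_{(p,p')}(M\boxtimes A)=\sh_1\sh_2\bigl(\Delta_p(M)\times[0,d]\bigr).
\]
\end{enumerate}
\end{theorem}

Thus for an $\mathfrak S_n$-invariant polytope, $\Delta_x(L)$ is the image of $P\cap\{\alpha_1\leq\ldots\leq\alpha_n\}$ under the linear map
\[
\alpha\mapsto\bigl(n\alpha_1,\ (n-1)(\alpha_2-\alpha_1),\ \ldots,\ \alpha_n-\alpha_{n-1}\bigr).
\]
The unit cube gives the simplex of Fulger and Lozovanu. Part (2) covers the bodies of all three classes of threefolds in \cite{FL25b}.

One would like a polytopal answer for all polarizations on products of curves. The introduction of \cite{FL26} also asks for an algorithm that turns an arbitrary toric polytope into a polytope computing the body for a general flag. Neither exists.

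\begin{theorem}\label{thm:round}
There is a curve $C$ of genus $5$ such that, for every $n\geq4$, some ample line bundle on $C^n$ has a generic iNObody at a general point that is not a polytope. The same body is the generic iNObody of a big and nef line bundle at a torus-fixed point of a smooth projective toric $n$-fold.
\end{theorem}

The example has the form \eqref{eq:setup}, and each $P_i$ is the region under a graph over $[0,d_i]$. So the assumption of a common $\phi$ in Theorem \ref{thm:main} cannot be dropped. For flags that are not infinitesimal, nonpolyhedral bodies go back to \cite{LM09,KLM12}.

Section 2 fixes notation and Section 3 studies $T_c$ and $\sh_j$. Section 4 computes $\Delta_x(L)$ from a description of the tangent cones. Section 5 supplies that description and proves Theorems \ref{thm:main}--\ref{thm:other}. Theorem \ref{thm:round} is proved in Section 6, and Section 7 lists two cases that we leave open.

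\section{Background on iNObodies}

Our statements are numerical and homogeneous in $L$, so we clear denominators freely. Convex bodies are compact with nonempty interior. We write $|a|=\sum a_i$.

\subsection{Tangent cones}
Choose local coordinates $x_1,\ldots,x_n$ at $x$, and put $\cS=\CC[x_1,\ldots,x_n]$ and $y=x_n$. The initial forms at $x$ of sections of $mL$ are the nonzero homogeneous elements of a graded subspace $R_m=R_m(L)\subset\cS$.

An infinitesimal flag is a flag of linear subspaces $V_1\subset\ldots\subset V_n=T_xX$. Choose linear coordinates with $V_j=\{z_{j+1}=\ldots=z_n=0\}$. Given a form $f\neq0$, divide it by the largest possible power $z_n^{a_n}$, restrict to $V_{n-1}$, and repeat. This defines $\val(f)=(a_1,\ldots,a_n)$, which is additive on products and has $|\val(f)|=\deg f$. For a very general flag,
\[
\Delta_x(L)=\overline{\bigcup\nolimits_{m\geq1}\tfrac1m\val(R_m)}.
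\]

The next statement is established in the proof of \cite[Lemma 5.1]{FL26}. The case $j=1$ is trivial.

\begin{lemma}[Fulger--Lozovanu]\label{lem:FL}
Let $U\subseteq\CC^r$ be a general subspace of dimension $j\geq1$. The squarefree monomials of degree $r-j+1$ restrict to a basis of the forms of that degree on $U$.
\end{lemma}

Sequences of complex numbers $(\gamma_{il})_{l\geq1}$, for $i<n$, define a linear map $\cD:\cS\to\cS$ by
\[
\cD(\bx^\alpha)=y^{\alpha_n}\prod\nolimits_{i<n}\prod\nolimits_{l=1}^{\alpha_i}(x_i-\gamma_{il}y).
\]
Such maps are called \emph{distractions}. See \cite{BCR05} for their relation to generic initial ideals.

\begin{definition}
Sets $\Omega_m\subset\ZZ^n_+$ \emph{fill} a convex body $P\subset\RR^n_+$ if, for every compact $P'\subset{\rm int}\,P$, we have $mP'\cap\ZZ^n\subset\Omega_m$ for all $m\gg0$.

We say that $L$ is \emph{modeled on $P$} at $x$ if $\vol(L)=n!\vol(P)$ and, for some distractions $\cD_m$, the sets $\{\alpha\mid\cD_m(\bx^\alpha)\in R_m\}$ fill $P$. The model is \emph{monomial} if every $\cD_m$ is the identity.
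\end{definition}

\subsection{Surfaces}\label{ss:surfaces}
Write $G=G^++G^-$ for the Zariski decomposition of a big class on a smooth surface. By \cite{BKS04} it is continuous in $G$, and the negative parts of all classes near $G$ are supported on the finitely many curves orthogonal to $G^+$. Suppose that $E$ is a curve not contained in $G^-$, and that $G-\epsilon E$ is big for some $\epsilon>0$. Minimality of the negative part gives $G^-\leq(G-\epsilon E)^-+\epsilon E$, hence
\begin{equation}\label{eq:monotone}
G^-\leq(G-\epsilon E)^-.
\end{equation}

Let $M$ be big and nef on $S$, and let $\pi:\overline S\to S$ be the blow-up of $p$, with exceptional curve $E$. Put $M_t=\pi^*M-tE$ and $\mu=\sup\{t\mid M_t\text{ is big}\}$. By \cite[Theorem 6.4]{LM09} we have $M_t^+\cdot E>0$ for $0<t<\mu$, and the iNObody for the flag $o\in E$ is the closure of
\begin{equation}\label{eq:polygon}
\bigl\{(a_1,a_2)\mid 0<t=a_1+a_2<\mu,\ \ a_1\geq\deg(M_t^-|_{E\setminus o}),\ \ a_2\geq\ord_o(M_t^-|_E)\bigr\}.
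\end{equation}
It is a polygon by \cite{KLM12}. Let $\Sigma(M)\subset E$ be the set of points lying on $M_t^-$ for some $0<t<\mu$. It is finite, since these divisors increase with $t$ and have a bounded number of components.

\section{Two operations on convex bodies}

The map $T_0$ is the normalized spacings transformation of order statistics \cite{Ren53}, and $T_c$ is its analogue for staggered starting times. Shaking is due to Blaschke; see \cite{CCG01}. We use Rado's theorem \cite{Rad52}: a vector $\lambda'$ lies in $\conv(\mathfrak S_k\lambda)$ if and only if $|\lambda'|=|\lambda|$ and, for each $l$, the sum of the $l$ smallest entries of $\lambda'$ is at least that of $\lambda$.

Put $\cC_c=\{\lambda\in\RR^k\mid\lambda_1\leq\ldots\leq\lambda_k,\ \lambda_i\geq c_i\}$. Sorting $\alpha+c$ maps $\RR^k_+$ onto $\cC_c$. Let $\Phi_c:\cC_c\to\RR^k_+$ be given by the integrals in \eqref{eq:T}, so that $T_c$ is sorting followed by $\Phi_c$.

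\begin{lemma}\label{lem:T}
The map $\Phi_c$ is a piecewise linear bijection. If $P$ is a $c$-symmetric convex body, then $\widetilde P=(T_c\times{\rm id})(P)$ is a convex body of the same volume. It is a polytope if $P$ is.
\end{lemma}

\begin{proof}
For fixed $\lambda_{j-1}$, the $j$-th integral increases strictly from $0$ to $\infty$ as $\lambda_j$ runs through $[\max(\lambda_{j-1},c_j),\infty)$. So $\Phi_c$ is bijective. Its Jacobian matrix is triangular, with determinant $\prod_jn_j(\lambda_j)$ almost everywhere.

This product is also the number of $\alpha\in\RR^k_+$ over a general $\lambda$. Indeed, assign $\lambda_1,\lambda_2,\ldots$ in turn to unused indices $i$ with $c_i\leq\lambda_j$; there are $n_j(\lambda_j)$ choices at step $j$. Hence $\vol T_c^{-1}(Z)=\vol Z$ for measurable $Z\subset\RR^k_+$. By symmetry $P$ is the full preimage of $\widetilde P$, so their volumes agree.

For convexity, put $\lambda=\Phi_c^{-1}(a)$ and $\sigma_j=\lambda_1+\ldots+\lambda_j$, with $\sigma_0=0$. Summing \eqref{eq:T} gives
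\[
\sum\nolimits_{i\leq j}(a_i+c_i)=\sigma_j+\sum\nolimits_{i>j}\max(\sigma_j-\sigma_{j-1}-c_i,0).
\]
The right side is convex in $(\sigma_{j-1},\sigma_j)$, strictly increasing in $\sigma_j$, and nonincreasing in $\sigma_{j-1}$. By induction, each $\sigma_j$ is a concave function of $a$. Moreover $\sigma_k$ is affine.

Take $(a,s),(a',s')\in\widetilde P$, and let $\lambda,\lambda',\lambda''$ correspond to $a$, $a'$, $\frac{a+a'}2$. Then $(\lambda,s),(\lambda',s')\in Q$, and $\lambda''\in\conv(\mathfrak S_k\frac{\lambda+\lambda'}2)$ by Rado's theorem. Therefore $(\lambda''-c,\frac{s+s'}2)$ lies in $P$, and it maps to the midpoint of the two given points. As $\widetilde P$ is compact, it is convex. If $P$ is a polytope, then $\widetilde P$ is a convex finite union of polytopes.
\end{proof}

Displaying only the coordinates $j$ and $j+1$, we have
\begin{equation}\label{eq:shake}
\sh_jK=\{(v+w,l)\mid l\geq0,\ (v+l,w)\in K,\ (v,w+l)\in K\}.
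\end{equation}
This is a linear image of a convex set, so it is convex, and it is a polytope if $K$ is. By Cavalieri's principle it has the volume of $K$. For $\Omega\subset\ZZ^n_+$ define similarly
\[
\sh_j^{\ZZ}\Omega=\{(v+w,l)\mid v,w,l\in\ZZ_+,\ (v+i,w+l-i)\in\Omega\text{ for }i=0,\ldots,l\}.
\]

\begin{lemma}\label{lem:fill}
If the $\Omega_m$ fill $K$, then the $\sh^{\ZZ}_j\Omega_m$ fill $\sh_jK$.
\end{lemma}

\begin{proof}
Fix $p\in{\rm int}\,K$ and put $K_\epsilon=(1-\epsilon)K+\epsilon p$. Then $\sh_jK_\epsilon=(1-\epsilon)\sh_jK+\epsilon p'$ for a fixed point $p'$. So a given compact subset of ${\rm int}\,\sh_jK$ lies in $\sh_jK_\epsilon$ for some $\epsilon>0$. Write a lattice point of $\sh_j(mK_\epsilon)$ as in \eqref{eq:shake}, and round $v$ down and $w$ up. This preserves the integer $v+w$ and moves the segment by a bounded distance. For $m\gg0$ the new segment lies in $mK_{\epsilon/2}$, so its lattice points are in $\Omega_m$.
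\end{proof}

\section{From tangent cones to convex bodies}

For a linear subspace $U$, let $U^\perp$ be the space of linear forms vanishing on it. We regard $\ZZ^j_+$ as a subset of $\ZZ_+^k$, for $j\leq k$, by appending zeros.

\begin{definition}
A \emph{ladder} is a family of subspaces $W(u)\subset\cS_{|u|}$, for $u\in\ZZ_+^{n-1}$, such that $W(0)=\CC$ and
\begin{equation}\label{eq:ladder}
\cS_1W(u)=W(u+\be_j)+U^\perp W(u)
\end{equation}
whenever $1\leq j<n$, $u\in\ZZ_+^j$, and $U$ is a general $j$-dimensional subspace of $\{y=0\}$.
\end{definition}

\begin{proposition}\label{prop:descent}
Let $A_m\subset\cS$ be graded subspaces and $W_m$ ladders. Suppose that the sets $\{(u,s)\mid W_m(u)y^s\subset A_m\}$ fill $K$. Then, for a very general flag, the sets $\val(A_m)$ fill $\sh_1\cdots\sh_{n-1}K$.
\end{proposition}

\begin{proof}
Fix $m$ and drop it from the notation. Let $u\in\ZZ^{j-1}_+$. Take $U=V_{j+1}\cap\{y=0\}$ in \eqref{eq:ladder}, so that $U^\perp=V_{j+1}^\perp+\CC y$. Iterating gives
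\begin{equation}\label{eq:up}
\cS_lW(u,v)=\sum\nolimits_{i=0}^lW(u,v+i)y^{l-i}\qquad\text{after restriction to }V_{j+1}.
\end{equation}
Equality \eqref{eq:ladder} is an open condition on $U$ in the Grassmannian of all $j$-planes in $\CC^n$. It therefore holds for $U=V_j$ too, and
\begin{equation}\label{eq:down}
\cS_vW(u)=W(u,v)\qquad\text{after restriction to }V_j.
\end{equation}

For $b=(b_{j+1},\ldots,b_n)$ define graded subspaces $A[b]\subset\CC[V_j]$ by descending induction. Start with $A[\varnothing]=A$, and put
\[
A[l,b']=\{f|_{V_j}\mid f\in\CC[V_{j+1}],\ z_{j+1}^lf\in A[b']\}.
\]
Let $\Omega^j$ be the set of $(u,s,b)\in\ZZ_+^{j-1}\times\ZZ_+\times\ZZ_+^{n-j}$ such that $W(u)y^s|_{V_j}\subset A[b]$. Then $\Omega^n$ is the set in the statement. Also $\Omega^1\subset\val(A)$, because $y|_{V_1}\neq0$. By Lemma \ref{lem:fill} it suffices to prove that $\sh^{\ZZ}_j\Omega^{j+1}\subset\Omega^j$.

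Suppose $(u,v+i,w+l-i,b')\in\Omega^{j+1}$ for $0\leq i\leq l$. By \eqref{eq:up}, the restriction of $z_{j+1}^lW(u,v)y^w$ to $V_{j+1}$ lies in $A[b']$. Hence $W(u,v)y^w|_{V_j}\subset A[l,b']$. By \eqref{eq:down}, the left side contains $W(u)y^{v+w}|_{V_j}$. Thus $(u,v+w,l,b')\in\Omega^j$.
\end{proof}

Our ladders come from the following spaces of monomials.

\begin{lemma}\label{lem:G}
Let $c_1\leq\ldots\leq c_k$ be integers, and $\cS'=\CC[x_1,\ldots,x_k]$. There are spaces $G(u)\subset\cS'_{|u|}$, for $u\in\ZZ^k_+$, spanned by monomials, with $G(0)=\CC$ and the following properties.
\begin{enumerate}
\item For a general flag in $\CC^k$, some form in $G(u)$ has valuation $u$.
\item If $u\in\ZZ^j_+$ and $U\subset\CC^k$ is a general $j$-plane, then $\cS'_1G(u)=G(u+\be_j)+U^\perp G(u)$.
\item For each $u$ there is $\lambda\in\cC_c$ with $\|\Phi_c(\lambda)-u\|\leq k^2$, such that $\alpha+c$ is within distance $k^2$ of $\conv(\mathfrak S_k\lambda)$ for all $\bx^\alpha\in G(u)$.
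\item If $k=n-1$, then $u\mapsto\cD(G(u))$ is a ladder for every distraction $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda_0=c_1$. Inductively, let $\lambda_j\geq\lambda_{j-1}$ be the largest integer such that
\[
r_j=u_j-\sum\nolimits_{\lambda_{j-1}\leq\tau<\lambda_j}n_j(\tau)\geq0,
\]
where $\tau$ runs through integers. Then $0\leq r_j<n_j(\lambda_j)\leq k$, and in particular $\lambda_j\geq c_j$.

For $\tau\geq\lambda_{j-1}$ there are $n_j(\tau)+j-1$ variables $x_i$ with $c_i\leq\tau$. Let $\Lambda_j(\tau)$ be the span of the squarefree monomials of degree $n_j(\tau)$ in these variables. It restricts onto the forms of that degree on a general $j$-plane, by Lemma \ref{lem:FL} (trivially if the degree is zero). Set
\[
G(u)=G_1\cdots G_k,\qquad G_j=\cS'_{r_j}\prod\nolimits_{\lambda_{j-1}\leq\tau<\lambda_j}\Lambda_j(\tau)\ \subset\ \cS'_{u_j}.
\]

(1) Some form in $G_j$ restricts to $z_j^{u_j}$ on $V_j$, and so has valuation $u_j\be_j$. Multiply these forms.

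(2) Passing from $u$ to $u+\be_j$ leaves $G_i$ unchanged for $i<j$, and $G_i=\CC$ for $i>j$. If $r_j+1<n_j(\lambda_j)$, the factor $\cS'_{r_j}$ becomes $\cS'_{r_j+1}$ and the claim is clear. Otherwise it becomes $\Lambda_j(\lambda_j)$, and we use $\cS'_{r_j+1}=\Lambda_j(\lambda_j)+U^\perp\cS'_{r_j}$.

(3) We have $u-\Phi_c(\lambda)=(r_1,\ldots,r_k)$. Up to a factor of degree less than $k^2$, a monomial of $G(u)$ has exponent $\alpha'=\sum_\tau\mathbf 1_{I(\tau)}$, where $I(\tau)$ indexes the squarefree monomial chosen at $\tau$. Since $\lambda_k\geq c_k$,
\[
\alpha'+c=(c_1,\ldots,c_1)+\sum\nolimits_{\lambda_0\leq\tau<\lambda_k}\mathbf 1_{I(\tau)\sqcup\{i\,\mid\,c_i>\tau\}}.
\]
For $\lambda_{j-1}\leq\tau<\lambda_j$ the set in the subscript has $k-j+1$ elements. Replacing it by $\{j,\ldots,k\}$ turns the right side into $\lambda$. So any $l$ entries of $\alpha'+c$ sum to at least $\lambda_1+\ldots+\lambda_l$, with equality for $l=k$. Apply Rado's theorem.

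(4) From $x_i\cD(\bx^\alpha)=\cD(x_i\bx^\alpha)+\gamma_{i,\alpha_i+1}y\cD(\bx^\alpha)$ we get
\[
\cS_1\cD(G(u))=\cD(\cS'_1G(u))\oplus y\cD(G(u)).
\]
Setting $y=0$ maps this space onto $\cS_1'G(u)$, with kernel $y\cD(G(u))$. The right side of \eqref{eq:ladder} is a subspace that contains the kernel and, by (2), has the same image.
\end{proof}

\begin{proposition}\label{prop:model}
Let $L$ be modeled at $x$ on a $c$-symmetric convex body $P$, with $c\in\RR^k$. If $k=n-1$, then $\Delta_x(L)=\Sh_c(P)$. If $k=n$ and the model is monomial, then $\Delta_x(L)=T_c(P)$.
\end{proposition}

\begin{proof}
By Section 3, the proposed answer $\Delta'$ is a convex body of volume $\vol(P)=\vol\Delta_x(L)$. It suffices to show that $\Delta'\subset\Delta_x(L)$.

We first make room near the boundary of $P$. Fix $p\in{\rm int}\,P$ and a rational $\epsilon>0$. Put
\[
m'=m+\lceil\epsilon m\rceil,\qquad\beta=\lfloor\epsilon mp\rfloor,\qquad F_m=\cD_{m'}(\bx^\beta),\qquad A_m=\{f\mid F_mf\in R_{m'}\}.
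\]
We have $\cD_{m'}(\bx^{\beta+\alpha})=F_m\cD'_m(\bx^\alpha)$, where the distraction $\cD'_m$ omits the first $\beta_i$ terms of the $i$-th sequence. The set $\epsilon p+P$ lies in the interior of $(1+\epsilon)P$. So there is $\eta>0$ such that, for $m\gg0$,
\begin{equation}\label{eq:room}
\cD'_m(\bx^\alpha)\in A_m\quad\text{for all }\alpha\in\ZZ^n_+\text{ within distance }\eta m\text{ of }mP.
\end{equation}

Let $G^{(m)}(u)$ be the spaces of Lemma \ref{lem:G} for $\lceil mc\rceil$. We claim that, for $m\gg0$, if $(u,s)$ is a lattice point of $m\widetilde P$ and $\bx^\alpha\in G^{(m)}(u)$, then $(\alpha,s)$ is within $\eta m$ of $mP$. Here $s$ is absent if $k=n$.

Otherwise take a sequence of counterexamples with $m\to\infty$, together with the vectors $\lambda$ of Lemma \ref{lem:G}(3). After division by $m$ all the data are bounded, so a subsequence converges to some $(\bar u,\bar s,\bar\alpha,\bar\lambda)$. The integrals defining $\Phi_c(\lambda)$ are continuous and homogeneous in $(c,\lambda)$. Hence
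\[
\Phi_c(\bar\lambda)=\bar u,\qquad(\bar u,\bar s)\in\widetilde P,\qquad\bar\alpha\geq0,\qquad\bar\alpha+c\in\conv(\mathfrak S_k\bar\lambda).
\]
Injectivity of $\Phi_c$ gives $(\bar\lambda,\bar s)\in Q$. Then $(\bar\alpha+c,\bar s)\in Q$, so $(\bar\alpha,\bar s)\in P$. This contradiction proves the claim.

If $k=n-1$, the claim and \eqref{eq:room} allow us to apply Proposition \ref{prop:descent} to the ladders $\cD'_m(G^{(m)}(u))$ and $K=\widetilde P$. If $k=n$ and the model is monomial, we apply Lemma \ref{lem:G}(1) instead. In both cases the sets $\val(A_m)$ fill $\Delta'$. Finally,
\[
\val(F_m)+\val(A_m)\subset m'\Delta_x(L)\qquad\text{and}\qquad|\val(F_m)|\leq\epsilon m|p|.
\]
Let $m\to\infty$ and then $\epsilon\to0$. Only countably many open conditions were imposed on the flag.
\end{proof}

\section{Fiber products in arbitrary dimension}

We begin by showing that on a surface every big and nef line bundle has a model. We keep the notation of \S\ref{ss:surfaces}.

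\begin{lemma}\label{lem:surface}
Let $(x_1,y)$ be local coordinates at $p\in S$, and let $o\in E$ be the direction $\{y=0\}$. Then $M$ is modeled on its iNObody for the flag $o\in E$. If $\Sigma(M)$ is contained in the two coordinate directions, the model is monomial.
\end{lemma}

\begin{proof}
Put $G_{m,t}=m\pi^*M-(t+1)E-K_{\overline S}$. Let $I_m$ be the set of integers $t\geq0$ such that $G_{m,t}$ is big and $G_{m,t}^-$ meets $E$ only within $\Sigma(M)$. For $t\in I_m$ put $Z_{m,t}=\lfloor G_{m,t}^-\rfloor|_E$. By \eqref{eq:monotone}, these divisors increase with $t$.

On a surface, Kawamata--Viehweg vanishing needs no normal crossings hypothesis \cite{Sak84}. It gives
\[
0=H^1\bigl(K_{\overline S}+\lceil G_{m,t}^+\rceil\bigr)=H^1\bigl(m\pi^*M-tE-\lfloor G_{m,t}^-\rfloor-E\bigr).
\]
Restricting to $E$, we conclude that
\begin{equation}\label{eq:complete}
\text{every binary form of degree $t$ that vanishes on $Z_{m,t}$ lies in $R_m(M)$.}
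\end{equation}

For $0<\tau<\tau'<\mu$ we have $M_\tau^+=M_{\tau'}^++(\tau'-\tau)E+(M_{\tau'}^--M_\tau^-)$. So a curve that meets $E$ and is orthogonal to $M_\tau^+$ must be a component of $M_{\tau'}^-$. Let $J\subset(0,\mu)$ be compact. The classes $G_{m,t}/m$ and $M_{t/m}$ differ by $O(1/m)$. By the facts in \S\ref{ss:surfaces}, it follows that $mJ\cap\ZZ\subset I_m$ for $m\gg0$, and that $Z_{m,t}/m-M^-_{t/m}|_E\to0$ uniformly for $t\in mJ$.

For fixed $m$, list the points of the $Z_{m,t}$ other than $o$, with multiplicity, in the order in which they appear as $t$ grows. Write the $l$-th point as $\{x_1=\gamma_{1l}y\}$ and extend the sequence by zeros. This defines $\cD_m$. The form $\cD_m(x_1^{a_1}y^{a_2})$ vanishes on $Z_{m,t}$ as soon as $a_1\geq\deg(Z_{m,t}|_{E\setminus o})$ and $a_2\geq\ord_oZ_{m,t}$. Comparing with \eqref{eq:polygon} and using \eqref{eq:complete} gives the first assertion. Under the last hypothesis all $\gamma_{1l}$ are zero.
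\end{proof}

\begin{proposition}\label{prop:fiber}
In the setting \eqref{eq:setup}, assume that the first projection of each $P_i$ is $[0,d_i]$. Then $L$ is modeled at $x$ on $P=\sum_i\iota_i(P_i)$. The model is monomial if those of all the $M_i$ are.
\end{proposition}

\begin{proof}
The scheme $X$ is flat over $B$ with integral generic fiber, so it is a variety. It is smooth at $x$, with coordinates $x_1,\ldots,x_{n-1},y$, where $y$ comes from $B$ and $(x_i,y)$ are coordinates on $S_i$. On $X$ we have numerically $M_i^3=0$, and $M_i^2M_j^2=0$ for $i\neq j$. Since $L$ is nef,
\[
\frac{\vol(L)}{n!}=\sum_i\frac{(M_i^2)}2\prod_{j\neq i}d_j=\sum_i\vol(P_i)\prod_{j\neq i}d_j=\vol(P).
\]
For the last equality, note that the length of a chord of $P$ in the direction $\be_n$ is the sum of the lengths of the corresponding chords of the $P_i$.

Let $\cD_m$ use, for the variable $x_i$, the sequence given by Lemma \ref{lem:surface} on $S_i$. A compact subset of ${\rm int}\,P$ lies in $\sum\iota_i(P_i')$ for some compact $P_i'\subset{\rm int}\,P_i$. A lattice point $\alpha$ of its $m$-th dilate has $\alpha_n=\sum s_i$ with $(\alpha_i,s_i)\in mP'_i$. Round the $s_i$ to integers with the same sum. For $m\gg0$ we then have $\cD_m(x_i^{\alpha_i}y^{s_i})\in R_m(M_i)$ for all $i$. The product of these forms is $\cD_m(\bx^\alpha)$, which therefore lies in $R_m(L)$.
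\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The set $P$ in the statement is the polytope $\sum\iota_i(P_i)$. It is $c$-symmetric, with
\[
Q=\Bigl\{\lambda\ \Big|\ -d_1\leq\lambda_i\leq0\text{ for }i<n,\quad\lambda_n\leq\sum\nolimits_{i<n}\bigl(b_i+\phi(-\lambda_i)\bigr)\Bigr\}.
\]
Apply Propositions \ref{prop:fiber} and \ref{prop:model}. The result is a polytope by Section 3.
\end{proof}

Next we compute fiber polygons on $C\times C$, in the generality needed in Section 6. For genus two compare \cite[\S3.1]{FL25b}. Let $C$ have genus $q+1\geq2$. Let $\Gamma_1,\ldots,\Gamma_{r_0}$, with $r_0\leq q$, be pairwise disjoint graphs of automorphisms of $C$. For $1\leq r\leq r_0$ put
\begin{align*}
\theta_r&=q(h_1+h_2)+\Gamma_1+\ldots+\Gamma_r,\\
K_r&=\conv\{(0,0),\ (q+r,0),\ (q,q),\ (0,q+r)\}.
\end{align*}
If $\Gamma_1$ is the diagonal, then $\theta_1$ is the class $\theta$ of Theorem \ref{thm:curves}.

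\begin{lemma}\label{lem:theta}
Let $M=dh_1+d'h_2+\sum_re_r\theta_r$ be big, with nonnegative rational coefficients. Then $M$ is nef. At any point $p$ outside the $\Gamma_l$, its fiber polygon is $[0,d]\times[0,d']+\sum_re_rK_r$, and the model is monomial in product coordinates.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be the two fibers through $p$, with strict transforms $\overline H_1,\overline H_2$. First take $M=\theta_r$. Then $M_t\equiv G+(2q-t)E$, where $G=q(\overline H_1+\overline H_2)+\Gamma_1+\ldots+\Gamma_r$. Since $\Gamma_l^2=-2q$,
\[
M_t\cdot\overline H_i=q+r-t,\qquad M_t\cdot\Gamma_l=0\quad(l\leq r),\qquad M_t\cdot E=t.
\]
So $M_t$ is nef for $0\leq t\leq q+r$, and $M_{q+r}^2=q^2-r^2$. If $r<q$ and $q+r\leq t\leq2q$, the Zariski decomposition is
\[
M_t\equiv\frac{2q-t}{q-r}M_{q+r}+\frac{t-q-r}{q-r}G.
\]
In all cases $\mu=2q$, and \eqref{eq:polygon} gives $K_r$.

For general $M$, adding effective divisors shows that the polygon contains the stated Minkowski sum. The areas agree, because the intersection numbers
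\[
h_1\cdot h_2=1,\qquad h_i\cdot\theta_r=q+r,\qquad\theta_r\cdot\theta_{r'}=2q(q+r')\quad(r\leq r')
\]
are twice the mixed areas of the corresponding summands. So the two sets are equal.

In particular $\mu=d+d'+2q\sum e_r$. This is the multiplicity at $p$ of the representative of $M$ supported on $H_1$, $H_2$ and the $\Gamma_l$. Hence $M_t^-$ is supported on the strict transforms of these curves for $0<t<\mu$, and the last part of Lemma \ref{lem:surface} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:curves}}]
Take $S_i=C\times B$ and $M_i=M+d_ih_1+bh_2$, where $b=d_n/(n-1)$. Put $w=M\cdot h_1=M\cdot h_2$. We claim that
\[
\{(0,0),(w,0),(0,w)\}\subset K\subset[0,w]^2\qquad\text{and}\qquad P_i=K+[0,d_i]\times[0,b].
\]
In case (1) this is Lemma \ref{lem:theta}.

In case (2), $K$ is independent of the very general point by \cite[Theorem 5.1]{LM09}. We have $w=2s$. The class $\pi^*M-wE=\pi^*M'+s(\overline H_1+\overline H_2)$ has degree zero on both $\overline H_i$, so it is nef. Hence $K$ contains the three listed points. For $d,d'\geq0$, the polygon of $M+dh_1+d'h_2$ contains $K+[0,d]\times[0,d']$ and has area $\vol(K)+w(d+d')+dd'$. This forces both widths of $K$ to equal $w$, and the inclusion to be an equality. The claim follows.

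Write $K=\{0\leq a_1\leq w,\ 0\leq a_2\leq\phi(w-a_1)\}$ and extend $\phi$ by its maximum value $w$ on $[w,\infty)$. This concave function satisfies the hypothesis of Theorem \ref{thm:main}, with fiber degrees $d_i+w$. That theorem gives the formula.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:other}}]
(1) The space $R_m$ is spanned by the monomials with exponents in $mP$. Apply Proposition \ref{prop:model}.

(2) Let $y$ be a coordinate on $C$. Apply the construction in Lemma \ref{lem:surface} to coordinates $(x_1,x_2)$ on $S$ such that the direction $\{x_2=0\}$ is not in $\Sigma(M)$. The polygon \eqref{eq:polygon} is then $\Delta_p(M)$. Put
\[
W_m(u_1,u_2)=\CC[x_1,x_2]_{u_2}\cdot\prod\nolimits_{l=1}^{u_1}(x_1-\gamma_{1l}x_2).
\]
This is a ladder. For $j=2$, \eqref{eq:ladder} is immediate. For $j=1$ it holds because the next linear factor does not vanish on a general line $U\subset\{y=0\}$.

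By \eqref{eq:complete}, the sets $\{u\mid W_m(u)\subset R_m(M)\}$ fill $\Delta_p(M)$. By Riemann--Roch, $y^s\in R_m(A)$ for $0\leq s\leq md-2g(C)$. Proposition \ref{prop:descent} now gives the inclusion $\supseteq$. Both sides have volume $d(M^2)/2$.
\end{proof}

\section{A body that is not a polytope}

We look for curvature in a two-dimensional projection of $\Delta_x(L)$, which is governed by plane curves. Suppose that $n\geq3$ and that $L$ has a monomial model on a rational polytope $P$ containing a neighborhood of $0$ in $\RR^n_+$. Let $A_m$ be the span of the monomials of $mP$. Up to scaling, these are the spaces $R_m$ of a big and nef line bundle at a fixed point of a smooth projective toric variety.

The generic iNObody of that line bundle is $\Delta_x(L)$. Indeed, fix a lattice point $\beta\in{\rm int}(m_0P)$. For a form $f\in A_m$ and $l\geq1$, we have $(\bx^\beta f^l)^{l'}\in R_{l'(m_0+lm)}(L)$ for $l'\gg0$. Letting $l\to\infty$ gives $\val(f)/m\in\Delta_x(L)$. So one body contains the other, and their volumes agree.

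Put $P^t=P\cap\{|\alpha|=t\}$ and
\[
\rho(t)=\min\{a_1+a_2\mid a\in\Delta_x(L),\ |a|=t\}.
\]
If $\Delta_x(L)$ is a polytope, then $\rho$ is piecewise linear with finitely many pieces.

In the plane $\Pi=\PP(V_3)$ the lines $\ell_i=\{x_i=0\}$ have normal crossings. An effective $\QQ$-divisor $D$ on $\Pi$ has a Newton polygon at each point $\ell_i\cap\ell_j$, with respect to local equations of the two lines. We include its recession cone $\RR^2_+$. Call $D$ \emph{$t$-admissible} if, for all $i<j$, this polygon lies in
\[
N_{ij}(t)=\pr_{ij}(P^t)+\RR^2_+.
\]

\begin{lemma}\label{lem:plane}\leavevmode
\begin{enumerate}
\item For a dense set of $a\in\Delta_x(L)$ there is an $|a|$-admissible divisor of degree $a_1+a_2$.
\item If $t$ is rational, $P^t$ meets ${\rm int}\,P$, and $D$ is $t$-admissible, then $\rho(t)\leq\deg D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in A_m$ be a form with $\val(f)=ma$. Carry out the divisions and restrictions that define $\val(f)$, stopping after the division by a power of $z_3$. We obtain a form $h$ of degree $m(a_1+a_2)$ on $V_3$. The form $f$ lies in the ideal generated by the monomials in $x_i,x_j$ with exponents in $mN_{ij}(|a|)$. In the coordinates $x_i,x_j,z_3,\ldots,z_n$, each step visibly preserves this property. So $\frac1m{\rm div}(h)$ is admissible.

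(2) We may assume $\deg D\leq t$. Choose $m$ such that $mD={\rm div}(h)$, the polytope $mP^t$ has integral vertices, and its monomials embed the torus of $\PP^{n-1}$. The restrictions of these monomials to $\Pi$ generate a graded algebra $\mathcal A$ and define a base ideal $\mathfrak a$. On the normalized blow-up of $\mathfrak a$ they generate a line bundle $\mathcal L$, and they define a map that is birational onto its image. So the section ring of $\mathcal L$ is finite over $\mathcal A$, with the same fraction field.

Admissibility says that $f=hz_3^{m(t-\deg D)}$ lies locally in the integral closure of $\mathfrak a$. Thus $f\in H^0(\mathcal L)$. A nonzero form $f_0$ in the conductor satisfies $f_0f^l\in\mathcal A$ for all $l$. Lift these forms to $\bigoplus A_{m'}$ and let $l\to\infty$. We find $\frac1m(\val(f),0,\ldots,0)\in\Delta_x(L)$. This point has $|a|=t$ and $a_1+a_2\leq\deg D$.
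\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:round}}]
Let $C$ be a cyclic \'etale cover of degree $4$ of a genus two curve. Then $q=4$, and the four deck transformations have disjoint graphs. We start with $n=4$ and the ample class
\[
L=\pr_{14}^*(3\theta_2+\theta_4)+5\pr_{24}^*\theta_3+5(h_1+h_2+h_3+h_4).
\]
By Lemma \ref{lem:theta} and Proposition \ref{prop:fiber}, at a general point it has a monomial model on
\[
P=\iota_1(3K_2+K_4)+\iota_2(5K_3)+[0,5]^4.
\]
We show that $\rho$ is not piecewise linear near $t=88$.

\smallskip\noindent\emph{Step 1: the slices.}
The maximum of $|\alpha|$ on $P$ is $92$. It is attained on the edge from $v=(17,25,5,45)$ to $v+8(\be_1-\be_4)$. Write $t=92-s$, with $0<s<5$. Adding the slices of the summands gives
\[
P^t=v+[0,8(\be_1-\be_4)]+s\cdot\conv\{\be_1-2\be_4,\ \be_4-2\be_1,\ 3\be_2-4\be_4,\ 3\be_4-4\be_2,\ -\be_3\}.
\]
The first four vectors come from the top edges of $3K_2$ and $5K_3$. The remaining directions $-\be_1,-\be_2,-\be_4$ lie in their convex hull. The vertices of $N_{ij}(t)-\pr_{ij}(v)$ are therefore
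\[
\begin{array}{ll}
12:\ (-2s,0),\ (0,-4s);&\quad 34:\ (-s,-8),\ (0,-4s-8);\\[2pt]
13:\ (-2s,0),\ (0,-s);&\quad 14:\ (-2s,s),\ (0,-4s),\ (8,-4s-8);\\[2pt]
23:\ (-4s,0),\ (0,-s);&\quad 24:\ (-4s,3s-8),\ (0,-2s-8),\ (3s,-4s-8).
\end{array}
\]
Put $\kappa=(2,4,1,5)$. For $ij\in\{13,14,23,24\}$, let $g_{ij}(s)$ be the minimum of $\alpha_i/\kappa_i+\alpha_j/\kappa_j$ on $N_{ij}(t)$. It is attained along the edge joining the first two listed vertices. After subtracting $v_i/\kappa_i+v_j/\kappa_j$, the four minima are $-s$, $-4s/5$, $-s$ and $-(2s+8)/5$. So the $g_{ij}$ are affine in $s$, and
\begin{equation}\label{eq:cross}
g_{13}-g_{14}-g_{23}+g_{24}=\tfrac25(s-4).
\end{equation}

\smallskip\noindent\emph{Step 2: a pencil of sextics.}
Consider the curves $x_1^2x_2^4=\xi x_3x_4^5$ on $\Pi$. For $\xi\neq0,\infty$, such a curve meets $\ell_1$ in two points with multiplicities $1$ and $5$, and meets $\ell_3$ in two points with multiplicities $2$ and $4$. It is reduced and unibranch at these points. The degree of a component thus lies in $\{1,5,6\}\cap\{2,4,6\}$, so the curve is integral.

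Let $Y\to\Pi$ be the weighted blow-up of the four base points $\ell_i\cap\ell_j$, for the monomial valuations $w_{ij}$ with weights $(1/\kappa_i,1/\kappa_j)$. The surface $Y$ is normal and $\QQ$-factorial. The pencil becomes a morphism on $Y$, and no exceptional curve lies in a fiber.

Use coordinates $(\delta;g_{13},g_{14},g_{23},g_{24})$ on $N^1(Y)_{\RR}$ in which the strict transform of $D$ has class $(\deg D;w_{ij}(D))$. The intersection form is $\delta^2-\sum\kappa_i\kappa_jg_{ij}^2$. The fiber class is $F=(6;1,1,1,1)$, and the class of a general line is $H=(1;0,0,0,0)$. A component of a fiber either has class $F$ or is one of the strict transforms $\overline\ell_i$. All these classes satisfy $g_{13}-g_{14}-g_{23}+g_{24}=0$.

Put $\delta(s)=\frac16\sum\kappa_i\kappa_jg_{ij}(s)$ and $\zeta_s=(\delta(s);g_{ij}(s))$. Both are affine in $s$, and $\zeta_s\cdot F=0$.

\smallskip\noindent\emph{Step 3: a strict lower bound.}
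Let $\sigma(s)$ be the least $\delta$ such that $(\delta;g_{ij}(s))$ is pseudoeffective. This function is finite and convex, hence continuous. A $t$-admissible divisor has $w_{ij}(D)\geq g_{ij}(s)$, so its degree is at least $\sigma(s)$. By Lemma \ref{lem:plane}(1), $\rho(92-s)\geq\sigma(s)$.

Suppose that $\sigma(s)\leq\delta(s)$, so that $\zeta_s$ is pseudoeffective. Both parts of its Zariski decomposition are orthogonal to the nef class $F$. The positive part is then a multiple of $F$ by the Hodge index theorem, and the negative part is supported in fibers. By Step 2 and \eqref{eq:cross}, this forces $s=4$. Hence
\begin{equation}\label{eq:lower}
\rho(92-s)>\delta(s)\qquad\text{for }s\neq4.
\end{equation}

\smallskip\noindent\emph{Step 4: a quadratic upper bound.}
Put $b=v-(3,6,3,11)=(14,19,2,34)$. Then $g_{ij}(4)=b_i/\kappa_i+b_j/\kappa_j+\frac12$ for the four pairs. A class orthogonal to $F$ is determined by its last four coordinates, so
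\[
\zeta_{4+\epsilon}=\sum\nolimits_ib_i\overline\ell_i+\tfrac12F+\epsilon\beta
\]
for a fixed rational class $\beta$ with $\beta\cdot F=0$. Choose an integer $k$ with $\beta^2+6k>0$. The class $\frac12F+\epsilon\beta+k\epsilon^2H$ has square $(\beta^2+6k)\epsilon^2+O(\epsilon^3)$ and, for small $\epsilon$, positive degree on $H$. So it is big for small rational $\epsilon\neq0$.

Push an effective representative down to $\Pi$ and add $\sum b_i\ell_i$. We obtain a $\QQ$-divisor $D$ with
\[
\deg D=\delta(4+\epsilon)+k\epsilon^2,\qquad D\geq\sum b_i\ell_i,\qquad w_{ij}(D)\geq g_{ij}(4+\epsilon).
\]
We check that $D$ is $(88-\epsilon)$-admissible. For $ij=12$ and $34$, the table shows that $(b_i,b_j)$ is interior to $N_{ij}(88)$, and this persists for small $\epsilon$. For the other pairs, the Newton polygon of $D$ lies in
\[
\{\alpha_i\geq b_i,\ \alpha_j\geq b_j,\ \alpha_i/\kappa_i+\alpha_j/\kappa_j\geq g_{ij}(4+\epsilon)\}.
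\]
The only bounded edge of this region is on the same line as the first edge of $N_{ij}(88-\epsilon)$. At $\epsilon=0$, the function $(\alpha_i-v_i)/\kappa_i$ ranges over $[-\frac32,-1]$ on the former and over $[-4,0]$ on the latter. So the region lies in $N_{ij}(88-\epsilon)$ for small $\epsilon$.

Lemma \ref{lem:plane}(2) and \eqref{eq:lower} now give, for small rational $\epsilon\neq0$,
\[
0<\rho(88-\epsilon)-\delta(4+\epsilon)\leq k\epsilon^2.
\]
Since $\delta$ is affine, $\rho$ cannot be piecewise linear with finitely many pieces.

\smallskip\noindent\emph{Step 5: higher dimensions.}
For $n>4$, add $\eta(h_5+\ldots+h_n)$ to the pullback of $L$, with $\eta>0$ small and rational. This class has a monomial model on $P\times[0,\eta]^{n-4}$. Measure $s$ from the new maximum of $|\alpha|$. The four minima $g_{ij}(s)$ are unchanged, because they decrease with $s$. For $i,j\leq4$ the new $N_{ij}$ contain the old ones.

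Put $b_j=0$ for $j>4$. For $i\leq4$ we have $b_i>\min_{P^{88}}\alpha_i$. Hence, for $\eta$ small and $s$ near $4$, we have $(b_i,b_j)\in N_{ij}$ whenever $j>4$. Steps 2--4 then apply unchanged. Clearing denominators gives an ample line bundle. The toric assertion was explained at the start of this section.
\end{proof}

\section{Questions and open problems}

\begin{problem}
Is $\Delta_x(L)$ a polytope for every ample line bundle on a product of three curves?
\end{problem}

The answer is yes for two curves by \cite{KLM12}, and no for four or more by Theorem \ref{thm:round}.

\begin{problem}
Compute $\Delta_x(L)$ at a general point of $C^n$ for $L=d\sum_ih_i+\sum_{i<j}\pr_{ij}^*\theta$.
\end{problem}

These classes are not of the form \eqref{eq:setup} for the projection to a factor when $n\geq3$. A monomial model on a symmetric convex body would solve the problem, by Proposition \ref{prop:model}. We do not know whether such a model exists.

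\end{document}
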